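\documentclass[12pt,centertags,oneside]{amsart}

\usepackage{amsmath,amstext,amsthm,amssymb,hyperref}
\usepackage[mathscr]{eucal}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Jc}{\mathscr{J}}
\newcommand{\Uc}{\mathscr{U}}
\newcommand{\Fol}{{\rm Fol}}
\newcommand{\ddc}{{dd^c}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}

\title{Wandering domains and stable attractors for foliations in $\P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

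\begin{abstract}
Let $n\geq 3$ and $d\geq 2$. We construct a non-empty open set of holomorphic foliations by curves of degree $d$ in $\P^n$ which have no dense leaf and are not ergodic. Each of them has an open set of simply connected leaves with a Hausdorff leaf space. These leaves accumulate on a compact invariant set of Lebesgue measure zero, whose dynamics is topologically the same for all foliations in the family. For $d\geq 3$, this behaviour coexists in a stable way with an open invariant set in which every leaf is dense.
\end{abstract}

\medskip

\noindent
{\bf Classification AMS 2020:} 37F75, 32S65, 37D20.

\section{Introduction}

Let $\Fol_d(\P^n)$ be the space of holomorphic foliations by curves of degree $d\geq 2$ in $\P^n$. Such a foliation is induced by a homogeneous polynomial vector field of degree $d$ on $\C^{n+1}$. The vector field is unique up to a scalar factor and a multiple of the radial field. So $\Fol_d(\P^n)$ is a Zariski open subset of a projective space, and we give it the usual topology. Leaves are always taken in the complement of the singular set. A set is {\it invariant} if it is a union of leaves and singular points. The foliation is {\it ergodic} if every measurable invariant set has zero or full Lebesgue measure.

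A classical problem is to decide whether the leaves of a generic foliation are dense. The following facts are known.

\begin{enumerate}
\item A generic polynomial foliation of $\C^2$ has dense leaves and is ergodic (Khudai-Verenov, Ilyashenko), see \cite{IY}.
\item For all $n\geq 2$ and $d\geq 2$, the space $\Fol_d(\P^n)$ contains a non-empty open set of ergodic foliations whose leaves are all dense (Loray-Rebelo \cite{LR}).
\item The foliation of $\P^2$ induced by Jouanolou's vector field \cite{Jouanolou}
$$J:=z_3^d{\partial\over\partial z_1}+z_1^d{\partial\over\partial z_2}+z_2^d{\partial\over\partial z_3}$$
is structurally stable and has no dense leaf. This is due to Alvarez-Deroin \cite{AD} for $d=2$, and to Gehlawat \cite{Gehlawat} for all $d$.
\end{enumerate}

The last result settles the problem in the plane. For $n\geq 3$, we know of no open set of foliations without dense leaves in the literature. Gehlawat asks whether the mechanism behind (3) has an analogue in these dimensions \cite[Problem 10.4]{Gehlawat}.

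We call {\it wandering domain} of a foliation a non-empty invariant open subset $U$ of its regular locus with the following property: some submanifold $B\subset U$ of real codimension 2 is transverse to the foliation and meets each leaf of $U$ exactly once. Then $B$ is a complex manifold in a natural way, and the leaves of $U$ are the fibers of a holomorphic submersion $U\to B$.

Our first result solves the density problem in all the remaining cases.

\begin{theorem} \label{th_wandering}
Let $n\geq 3$ and $d\geq 2$. There is a non-empty open set $\Uc\subset\Fol_d(\P^n)$ such that every $\Fc\in\Uc$ has a wandering domain $U$ whose leaves are simply connected. In particular, $\Fc$ has no dense leaf and is not ergodic.
\end{theorem}

We can also describe where these leaves accumulate. Let $\Jc_d\subset\P^2$ be the Julia set of the Jouanolou foliation. It is a compact invariant set, obtained by removing a wandering domain from $\P^2$, see Remark \ref{rk_Julia} for the precise definition that we use.

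\begin{theorem} \label{th_attractor}
The set $\Uc$ can be chosen so that every $\Fc\in\Uc$ has a compact invariant set $A$ with the following properties.
\begin{itemize}
\item[(1)] There is a homeomorphism $\Jc_d\to A$ which sends leaves onto leaves and singular points to singular points.
\item[(2)] $A$ has Lebesgue measure zero.
\item[(3)] For every leaf $L$ of $U$, we have $\overline L\subset L\cup A$.
\end{itemize}
\end{theorem}

So the stability phenomenon of Alvarez and Deroin exists in every dimension, on an attractor. This is a positive answer to Gehlawat's question in a local form. We do not prove, and do not claim, that the foliations in $\Uc$ are structurally stable on the whole of $\P^n$.

In fact, the dynamics away from $U$ and $A$ can be of the opposite type. For plane foliations, it is asked in \cite{FJ} whether a non-empty Fatou set has to be dense. In higher dimension, regular and chaotic behaviour can both occupy open sets.

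\begin{theorem} \label{th_coexistence}
Let $n\geq 3$ and $d\geq 3$. There is a non-empty open subset of $\Uc$ in which every foliation has, besides its wandering domain, a non-empty invariant open set $V$ such that every leaf of $V$ is dense in $V$.
\end{theorem}

Let us describe the method. We view $J$ as a vector field on $\C^3\times\C^{n-2}$ which does not move the last $n-2$ coordinates. The induced foliation is degenerate, but it leaves a plane $\Pi$ invariant. We follow, inside the leaves, the gradient of a suitable homogeneous potential. This kind of real flow goes back to Bonatti-Langevin-Moussu \cite{BLM}. It was used for the Jouanolou foliation in \cite{CF,AD}, and with a non-Euclidean potential in \cite{Gehlawat}.

In our setting, the growth of the potential pushes the orbits towards $\Pi$. A general perturbation destroys the invariant plane, but the orbits remain trapped near it. We show that a leaf which passes through a minimum of the potential, close to $\Pi$, is entirely swept out by the orbits issued from this minimum. So it never comes back. The trapped orbits converge to an attractor, and two explicit invariants of the variational equation show that it is hyperbolic. Since these arguments only involve a neighbourhood of $\Pi$, there is room to insert other dynamics elsewhere.

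Section \ref{section_potential} contains the planar input. In substance it is due to \cite{AD,Gehlawat}, but we give a short independent proof. The wandering domain is constructed in Section \ref{section_wandering} and the attractor is studied in Section \ref{section_attractor}. Theorem \ref{th_coexistence} is proved in the last section.

\section{A convex potential for the Jouanolou vector field} \label{section_potential}

Let $X$ be a holomorphic vector field and $f$ a real function of class $C^2$. If $x(t)$ is the integral curve of $X$ with $x(0)=x$, then $Xf$ and $\overline Xf$ are the derivatives of $f(x(t))$ with respect to $t$ and $\overline t$. The Hessian of $f$ along $X$ at $x$ is the real quadratic form on $\C$ given by
\begin{equation} \label{eq_hessian}
H_Xf(\tau):={d^2\over ds^2}\Big|_{s=0}f(x(s\tau))=2(X\overline Xf)|\tau|^2+2\Re\big((X^2f)\tau^2\big).
\end{equation}

\begin{proposition} \label{prop_potential}
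There is a smooth function $\rho:\C^3\setminus\{0\}\to\R$, with $\rho(\lambda z)=\rho(z)+\log|\lambda|$ for $\lambda\in\C^*$, such that
\begin{itemize}
\item[(1)] $\ddc\rho$ is the pull-back of a K\"ahler form on $\P^2$;
\item[(2)] the zero set of $J\rho$ is not empty, and $H_J\rho$ is positive definite on this set.
\end{itemize}
\end{proposition}

The indices $j$ are taken modulo 3, so that the integral curves of $J$ satisfy $\dot z_j=z_{j-1}^d$. Define
$$p:=d+1\qquad\text{and}\qquad F_0(z):=|z_1|^p+|z_2|^p+|z_3|^p.$$
Since $p\geq 3$, this function is of class $C^2$.

\begin{lemma} \label{lemma_convex}
If $JF_0(z)=0$ and $z$ is not on a coordinate axis, then $H_JF_0$ is positive definite at $z$.
\end{lemma}
\proof
We have $JF_0={p\over 2}\sum |z_j|^{d-1}\overline z_jz_{j-1}^d$. If exactly one coordinate vanishes, exactly one term of this sum is non-zero. So $z_1z_2z_3\not=0$. Define $m_j:=|z_j|^p$, $\mu_j:=1/m_j$ and $a_j:=z_{j-1}^d/z_j$. The hypothesis says that $\sum m_ja_j=0$. Along an integral curve we have $\dot z_j=a_jz_j$ and $\dot a_j=a_j(da_{j-1}-a_j)$. Hence
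$$H_JF_0(\tau)=\sum m_j\Big[p^2\big(\Re(a_j\tau)\big)^2+p\Re\big(a_j(da_{j-1}-a_j)\tau^2\big)\Big].$$
Write $m_ja_j\tau=\alpha_j+i\beta_j$ with $\alpha_j,\beta_j$ real. Then $\sum\alpha_j=\sum\beta_j=0$ and
\begin{eqnarray*}
p^{-1}H_JF_0(\tau) & = & \sum\mu_j\big(d\alpha_j^2+\beta_j^2\big)+d\sum\mu_j\big(\alpha_j\alpha_{j+1}-\beta_j\beta_{j+1}\big)\\
& = & -d\sum\mu_j\alpha_j\alpha_{j-1}-d\sum\mu_j\beta_j\beta_{j+1}+\sum\mu_j\beta_j^2.
\end{eqnarray*}
Each of the first two terms has the form $-d(Px_2x_3+Qx_3x_1+Rx_1x_2)$, where $(P,Q,R)$ is a permutation of $(\mu_1,\mu_2,\mu_3)$. On the plane $x_1+x_2+x_3=0$, this is equal to
$$d\big(Qx_1^2+Px_2^2+(P+Q-R)x_1x_2\big).$$
The last form is positive definite exactly when $\sqrt P,\sqrt Q,\sqrt R$ satisfy the strict triangle inequalities.

It remains to check these inequalities. With $\theta:=d/(d+1)$, we have
$$|m_ja_j|=|z_jz_{j-1}|^d=|z_1z_2z_3|^d\mu_{j+1}^\theta.$$
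Since $\sum m_ja_j=0$, the numbers $\mu_j^\theta$ satisfy the weak triangle inequalities. As $\theta>1/2$, the function $t\mapsto t^{1/(2\theta)}$ is increasing and strictly subadditive on $(0,\infty)$. So the numbers $\sqrt{\mu_j}$ satisfy the strict ones.
\endproof

\medskip
\noindent
{\bf Proof of Proposition \ref{prop_potential}.}
The Hessian of $F_0$ degenerates on the axes, so we have to correct it there. The real Hessian of $\zeta\mapsto|\zeta|^p$ is at least $p|\zeta|^{p-2}$ times the identity, and $\ddot z_j=dz_{j-1}^{d-1}z_{j+1}^d$. It follows that
$$H_JF_0(\tau)\geq p|z_1|^{d-1}\Big[|z_3|^{2d}-d|z_2z_3|^{d-1}\big(|z_1z_2|+|z_2z_3|+|z_3z_1|\big)\Big]|\tau|^2.$$
So $H_JF_0\geq 0$ near $e:=(0,0,1)$. The integral curve through $e$ is $(t,0,1)+O(t^3)$. Hence $H_J\|z\|^p$ is positive definite at $e$, and therefore near $e$. The other two axes are treated by cyclic symmetry.

Define $F:=F_0+\eta\|z\|^p$ with $\eta>0$. We have just seen that $H_JF$ is positive definite on a conic neighbourhood of the axes which does not depend on $\eta$. Outside this neighbourhood, Lemma \ref{lemma_convex} and the compactness of the unit sphere show that, for $\eta$ small, $H_JF$ is positive definite on $\{JF=0\}$. We also have $JF(e)=0$. So $p^{-1}\log F$ satisfies (2).

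The Levi form of $\log\sum e^{\varphi_k}$ is at least the average of the Levi forms of the $\varphi_k$, with weights proportional to $e^{\varphi_k}$. Hence $p^{-1}\ddc\log F\geq\eta\|z\|^pF^{-1}\ddc\log\|z\|$, and (1) holds too.

Finally, both properties are stable under $C^2$-small perturbations of $p^{-1}\log F-\log\|z\|$, seen as a function on $\P^2$. For the existence of a zero, this is because $e$ is a non-degenerate critical point along its integral curve. So we can take for $\rho$ a smooth approximation of $p^{-1}\log F$.
\hfill $\square$

\section{Construction of the wandering domain} \label{section_wandering}

Write the points of $\C^{n+1}$ as $x=(z,w)\in\C^3\times\C^{n-2}$. Let $\pi$ be the projection to $\P^n$ and $\Pi$ the plane $\{w=0\}$. Define $X_0(z,w):=(J(z),0)$. This field is radial only on $\{z=0\}$ and on finitely many lines in $\{w=0\}$. So it defines a foliation of degree $d$.

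In what follows, $X$ is a homogeneous vector field of degree $d$ close enough to $X_0$, and $\Fc_X$ is its foliation. These foliations fill an open subset of $\Fol_d(\P^n)$. We will shrink the neighbourhood of $X_0$ finitely many times. The set $\Uc$ will consist of the foliations which are projectively equivalent to some $\Fc_X$.

We consider $\rho$ as a function of $x$ on $\{z\not=0\}$, and we define there
$$u:=e^{-2\rho}\|w\|^2,\qquad g:=X\rho,\qquad G:=e^{-2(d-1)\rho}|g|^2,\qquad \varphi:=e^{-2(d-1)\rho}\,\overline g.$$
We have $g(\lambda x)=\lambda^{d-1}g(x)$. So $u$ and $G$ are functions on $\P^n\setminus\{z=0\}$. The set $N:=\{u\leq 1\}$ is a compact neighbourhood of $\Pi$.

The real vector field
$$\widehat W:=\varphi X+\overline\varphi\overline X$$
is invariant under homotheties. It descends to a smooth field $W$ on $\P^n\setminus\{z=0\}$, which is tangent to $\Fc_X$. The zeros of $W$ are the singular points of $\Fc_X$ and the zeros of $G$. Denote by $\widehat\Phi^s$ and $\Phi^s$ the flows of $\widehat W$ and $W$. We have
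\begin{equation} \label{eq_rho}
\widehat W\rho=2G.
\end{equation}
When $X=X_0$, we add the index 0 to these notations.

\begin{lemma} \label{lemma_estimates}
There are constants $c,\kappa>0$ such that the following holds for $X$ close to $X_0$.
\begin{itemize}
\item[(1)] On $N\cap\{G\leq c\}$, the foliation $\Fc_X$ is regular, $H_X\rho$ is positive definite, and $WG\geq\kappa G$.
\item[(2)] On $N$, we have $Wu\leq-4Gu+\epsilon\sqrt G$, where $\epsilon=\epsilon(X)$ tends to $0$ as $X\to X_0$, and $\epsilon(X_0)=0$.
\end{itemize}
\end{lemma}
\proof
(1) If $X_0(x)=\lambda x$ with $z\not=0$, then $\lambda\not=0$ and $g_0(x)=\lambda/2\not=0$. So $\Fc_{X_0}$ is regular on the compact set $N\cap\{G_0=0\}$. By Proposition \ref{prop_potential} and continuity, there are $c,\kappa>0$ such that, on $N\cap\{G\leq c\}$, the foliation $\Fc_X$ is regular and
$$H_X\rho(\tau)\geq 2\kappa e^{2(d-1)\rho}|\tau|^2.$$
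We can assume that $4(d-1)c\leq\kappa$. By \eqref{eq_hessian}, we have $\widehat W|g|^2=e^{-2(d-1)\rho}H_X\rho(\overline g)$. Using \eqref{eq_rho}, we get
$$WG=e^{-4(d-1)\rho}H_X\rho(\overline g)-4(d-1)G^2\geq\kappa G.$$

(2) Let $X_w$ be the $w$-component of $X$, which vanishes for $X=X_0$. We have
$$Wu=2\Re\big(\varphi e^{-2\rho}\langle X_w,w\rangle\big)-4Gu.$$
Over $N$, we have $\|w\|\leq e^\rho$, $|\varphi|=e^{-(d-1)\rho}\sqrt G$, and $\|X_w\|\leq{1\over 2}\epsilon e^{d\rho}$ for some $\epsilon$ as in the statement. The inequality follows.
\endproof

We assume from now on that $\epsilon<2\sqrt c$ and $2\epsilon\sqrt c/\kappa<1/4$.

\begin{lemma} \label{lemma_trap}
Let $y$ be a point such that $u(y)<3/4$ and $G(y)>0$. Then $\Phi^s(y)$ is defined for all $s\geq 0$ and stays in $\{u<1\}$. Moreover, $G(\Phi^s(y))\geq\min\big(e^{\kappa s}G(y),c\big)$.
\end{lemma}
\proof
As long as the orbit is in $N$, Lemma \ref{lemma_estimates}(1) shows that $G$ grows at least like $e^{\kappa s}$ until it reaches $c$, and that it stays at least $c$ afterwards. This gives the last inequality. During the first period, the integral of $\sqrt G$ is at most $2\sqrt c/\kappa$. So $u$ increases by less than $1/4$. During the second period, we have $Wu<0$ whenever $u\geq 1/2$. Hence the orbit never reaches $\{u=1\}$.
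\endproof

Define $B:=\{u<1/2,\ G=0\}$. Along an integral curve of $X$, the differential of $g$ at a zero is invertible, because $H_X\rho$ is non-degenerate. So $B$ is a submanifold of real codimension 2 which is transverse to $\Fc_X$. It is not empty for $X=X_0$, by Proposition \ref{prop_potential}. By the implicit function theorem, it is not empty for $X$ close to $X_0$.

The key point is that the orbits issued from a point of $B$ fill its whole leaf.

\begin{proposition} \label{prop_leaf}
Let $L$ be the leaf of $\Fc_X$ through a point $b\in B$. There is a closed disc $D\subset L\cap\{u<3/4\}$, centered at $b$, such that $L$ is the increasing union of the discs $\Phi^s(D)$, $s\geq 0$. Moreover, $L\subset N$ and $b$ is the only zero of $G$ in $L$.
\end{proposition}
\proof
Choose $\widehat b\in\pi^{-1}(b)$ and let $\widehat L$ be the complex orbit of $X$ through $\widehat b$, with its leaf topology. The line field spanned by $X$ is invariant under homotheties. So it defines a flat connection on the $\C^*$-bundle $\pi^{-1}(L)\to L$, and $\widehat L$ is a horizontal leaf. Hence $\pi:\widehat L\to L$ is a Galois covering whose deck transformations are homotheties.

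The point $\widehat b$ is a non-degenerate local minimum of $\rho$ on $\widehat L$. Take a small closed disc $\widehat D\subset\widehat L$ around $\widehat b$, bounded by a level curve of $\rho$, on which $u<3/4$ and $g$ has no other zero. The field $\widehat W$ points outwards along $\partial\widehat D$. By Lemma \ref{lemma_trap}, the discs $\widehat\Phi^s(\widehat D)$ are defined for all $s\geq 0$ and lie over $N$. Each of them is contained in the interior of the later ones. Their union $\Omega$ is open in $\widehat L$, and $\Omega\setminus\widehat D$ is covered by the forward orbits of $\partial\widehat D$.

By Lemma \ref{lemma_trap} again, $G$ is bounded below on these orbits by a constant $\gamma>0$. By \eqref{eq_rho}, $\rho$ increases along them with speed at least $2\gamma$. So for every $R\in\R$, the set $\Omega\cap\{\rho\leq R\}$ is contained in one of the compact discs $\widehat\Phi^s(\widehat D)$.

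Consider now a sequence in $\Omega$ which converges in $\widehat L$. Its limit lies over $N$, so $\rho$ is bounded along the sequence. Therefore, the sequence stays in a compact subset of $\Omega$ and its limit belongs to $\Omega$. Thus $\Omega$ is closed in $\widehat L$, and $\Omega=\widehat L$ by connectedness.

In particular, $\widehat b$ is the only zero of $g$ on $\widehat L$. A deck transformation preserves the zero set of $g$. So it fixes $\widehat b$ and is the identity. Hence $\pi:\widehat L\to L$ is bijective, and we can take $D:=\pi(\widehat D)$.
\endproof

\medskip
\noindent
{\bf Proof of Theorem \ref{th_wandering}.}
Let $U$ be the union of the leaves which meet $B$. It is open because $B$ is a transversal. By Proposition \ref{prop_leaf}, each of these leaves is simply connected and meets $B$ exactly once. So $U$ is a wandering domain.

A leaf in $U$ is a fiber of the submersion $U\to B$, so it is closed and nowhere dense in $U$. The other leaves do not meet $U$. Hence no leaf is dense. The preimages of two disjoint non-empty open subsets of $B$ are disjoint invariant open sets. So $\Fc_X$ is not ergodic.
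\hfill $\square$

\begin{remark} \rm
When all the singular points are non-degenerate, which is a non-empty Zariski open condition, the leaves are hyperbolic Riemann surfaces \cite{LinsNeto}. The leaves of $U$ are then biholomorphic to the unit disc.
\end{remark}

\section{Stability of the attractor} \label{section_attractor}

We refer to \cite{FH} for the standard facts on hyperbolic sets of flows used in this section. We first study the field $W_0$. By Lemma \ref{lemma_estimates}, it points strictly inwards along the boundary of
$$K_0:=\{u\leq 1,\ G_0\geq c/2\}.$$
Define $A_0:=\bigcap_{s\geq 0}\Phi_0^s(K_0)$. Since $W_0u\leq-2cu$ on $K_0$, we have $A_0\subset\Pi$.

\begin{remark} \rm \label{rk_Julia}
For $X=X_0$, we have $A_0=\Pi\setminus U$. Indeed, the backward orbit of a point of $U$ tends to $B$, so it leaves $K_0$. Conversely, the backward orbit of a point of $\Pi\setminus A_0$ enters $\{G_0<c/2\}$. Then $G_0$ decreases exponentially along it. Since $\|W_0\|\lesssim\sqrt{G_0}$, the orbit converges inside its leaf to a point of $B$. We identify $\Pi$ with $\P^2$ and define $\Jc_d:=A_0$. This set does not depend on $n$.
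\end{remark}

The zeros of $W_0$ in $K_0$ are the $d^2+d+1$ singular points $p_i$ of the Jouanolou foliation in $\Pi$.

\begin{lemma} \label{lemma_sink}
Each $p_i$ is a hyperbolic sink of $W_0$.
\end{lemma}
\proof
Represent $p_i$ by $x=(z,0)$ with $J(z)=\lambda z$. Then $\lambda$ and the $z_j$ are non-zero. In the basis $(z_j\partial/\partial z_j)$, the matrix of $DJ(z)$ is $d\lambda$ times a cyclic permutation. So the eigenvalues of $DX_0(x)-\lambda$ on $\C^{n+1}/\C x$ are $\lambda(de^{\pm 2i\pi/3}-1)$ and $-\lambda$. The linear part of $W_0$ at $p_i$ is this operator multiplied by $\varphi(x)$, which is a positive multiple of $\overline\lambda$. So all its eigenvalues have negative real part.
\endproof

Let $\Lambda_0$ be the set of points of $A_0$ which are not attracted by a sink. It is compact, invariant under the flow, and contains no zero of $W_0$. It is not empty. Otherwise, the connected set $\Pi\setminus B$ would be the disjoint union of its intersections with the open basins of the $p_i$.

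\begin{proposition} \label{prop_hyperbolic}
The set $\Lambda_0$ is hyperbolic for $\Phi_0^s$. Its weak unstable bundle is the tangent bundle $T\Fc$ of the foliation $\Fc:=\Fc_{X_0}$.
\end{proposition}
\proof
The differential of the flow preserves the flag $\R W_0\subset T\Fc\subset T\P^n$. We show that it uniformly expands $T\Fc/\R W_0$ and uniformly contracts $T\P^n/T\Fc$ over $\Lambda_0$. This implies that the linear Poincar\'e flow is hyperbolic, and hence that $\Lambda_0$ is hyperbolic with the stated bundle.

Let $t$ be the complex time on the integral curves of $X_0$. The area form $e^{2(d-1)\rho}\,i\,dt\wedge d\overline t$ is invariant under homotheties, so it defines an area form on the leaves. The divergence of $W_0$ along the leaves, with respect to this form, is
$$e^{-2(d-1)\rho}\big(X_0\overline g_0+\overline X_0g_0\big)=2e^{-2(d-1)\rho}X_0\overline X_0\rho.$$
By Proposition \ref{prop_potential}(1), it is positive at the regular points of $\Fc$ in $\Pi$. So it is bounded below on $\Lambda_0$ by a positive constant. Since $\|W_0\|$ is bounded above and below on $\Lambda_0$, the bundle $T\Fc/\R W_0$ is uniformly expanded.

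Consider now an integral curve $x(t)=(z(t),0)$ of $X_0$ and a solution $v=(v_z,v_w)$ of the variational equation along it. Clearly $v_w$ is constant. The function $\ell(v):=\det(z,J(z),v_z)$ is constant too. Indeed, $DJ$ has trace zero and $DJ(z)z=dJ(z)$, so that
$${d\ell\over dt}=\det(z,DJ\cdot J,v_z)+\det(z,J,DJ\cdot v_z)=-\det(DJ\cdot z,J,v_z)=0.$$
The expression
$$|v|^2:=e^{-2(d+2)\rho}|\ell(v)|^2+e^{-2\rho}\|v_w\|^2$$
is unchanged when $(x,v)$ is multiplied by a non-zero scalar. At a regular point of $\Fc$ in $\Pi$, it vanishes exactly when $v$ is a combination of $x$ and $X_0(x)$. So it defines a continuous norm on $T\P^n/T\Fc$ over $\Lambda_0$.

Modulo $X_0$, the differential of $\widehat\Phi_0^s$ acts by the variational equation along the orbit. So it preserves $\ell(v)$ and $v_w$. By \eqref{eq_rho}, $\rho$ increases by at least $cs$. Hence the above norm is multiplied by at most $e^{-cs}$.
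\endproof

Choose a compact neighbourhood $K\subset K_0$ of $A_0$ with smooth boundary, along which $W_0$ points strictly inwards. Such a neighbourhood exists for any attractor. Choose also small disjoint closed balls $S_i$ in the interior of $K$, given by quadratic Lyapunov functions at the sinks $p_i$. Let $Q$ be the complement in $K$ of the interiors of the $S_i$. Then $W_0$ is transverse to $\partial Q$, and $\Lambda_0$ is the set of points whose whole orbit stays in $Q$.

We use the following case of Robinson's structural stability theorem \cite{Robinson1,Robinson2}.

\begin{theorem}[Robinson] \label{th_Robinson}
Let $Q$ be a compact manifold with boundary and $W_0$ a $C^1$ vector field on $Q$, without zeros and transverse to $\partial Q$. Assume that its maximal invariant set is hyperbolic. Then, for every field $W$ which is $C^1$-close to $W_0$, there is a homeomorphism of $Q$, close to the identity, which sends the oriented orbits of $W_0$ to those of $W$.
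\end{theorem}

Note that the transversality hypothesis of the general theorem is automatic here. The intersections of stable and unstable manifolds lie in the maximal invariant set.

Let $X$ be close to $X_0$. Then $W$ is $C^1$-close to $W_0$ on $K_0$. So $K$ is forward invariant, and each $S_i$ is attracted by a sink $p_i(X)$, which is a singular point of $\Fc_X$. The maximal invariant set $\Lambda$ of $W$ in $Q$ is hyperbolic and close to $\Lambda_0$. Let $h$ be the homeomorphism given by Theorem \ref{th_Robinson}. We extend it to $K$ by
$$h(\Phi_0^s(y)):=\Phi^s(h(y))\quad\text{for } y\in\partial S_i,\ s\geq 0,\qquad\text{and}\qquad h(p_i):=p_i(X).$$
Define $A:=\bigcap_{s\geq 0}\Phi^s(K)$. This is the set of points whose backward orbit stays in $K$. So $A=h(A_0)$.

\begin{lemma} \label{lemma_unstable}
The set $A$ is the union of the points $p_i(X)$ and of the weak unstable manifolds of the points of $\Lambda$. Each of these manifolds is a leaf of $\Fc_X$.
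\end{lemma}
\proof
Let $y\in A$ be different from the sinks. Its backward orbit eventually stays in $Q$, so it tends to $\Lambda$. Since $\Lambda$ is a locally maximal hyperbolic set, $y$ belongs to the weak unstable manifold of a point of $\Lambda$. Conversely, these manifolds are contained in $A$ because $K$ is a forward invariant neighbourhood of $\Lambda$.

By Proposition \ref{prop_hyperbolic}, there is an unstable cone field for the linear Poincar\'e flow of $W_0$, on a neighbourhood $O$ of $\Lambda_0$, which is centered on $T\Fc_{X_0}/\R W_0$. For $X$ close to $X_0$, it gives an unstable cone field for $W$ which contains the invariant line field $T\Fc_X/\R W$. Along a backward orbit contained in $O$, only one invariant line field stays in the cones, namely the one tangent to the weak unstable manifolds. So these manifolds, which have real dimension 2, are tangent to $\Fc_X$. Hence each of them is an open subset of a leaf.

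It follows that for every leaf $L$, the set $L\cap A$ is open and closed in $L$. If it is not empty, the connected set $L$ is a disjoint union of weak unstable manifolds, which are open in $L$. So $L$ is one of them.
\endproof

\medskip
\noindent
{\bf Proof of Theorem \ref{th_attractor}.}
By Lemma \ref{lemma_unstable}, $A$ is a compact invariant set of $\Fc_X$.

(1) Two points of $A$, other than the sinks, are in the same weak unstable manifold if and only if their backward orbits are asymptotic after an increasing change of time. This relation is preserved by $h$. Lemma \ref{lemma_unstable}, applied to $X_0$ and to $X$, shows that $h:A_0\to A$ sends leaves onto leaves. It sends singular points to singular points by construction.

(2) The set $A$ is homeomorphic to a subset of $\P^2$ and $n\geq 3$. By invariance of domain, $A$ has empty interior. Apart from the sinks, $A$ is the union of the unstable sets of the finitely many basic sets contained in $\Lambda$. We apply a theorem of Bowen-Ruelle \cite[Th. 5.6]{BR} to the reversed flow. It says that, for a $C^2$ flow, the unstable set of a basic set has Lebesgue measure zero unless the basic set is a repeller. In the latter case the unstable set would be open, which is impossible. So $A$ has measure zero.

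(3) There is $s_0>0$ such that $\Phi_0^{s_0}(K_0)$ lies in the interior of $K$. For $X$ close to $X_0$, we have $\Phi^{s_0}(K_0)\subset K$ and $N\cap\{G\geq c\}\subset K_0$. Let $L$ be a leaf of $U$ and $D$ the disc given by Proposition \ref{prop_leaf}. By Lemma \ref{lemma_trap}, there is $s_1$ such that $\Phi^{s_1}(\partial D)\subset K$. So for every $s\geq 0$, we have
$$L\subset\Phi^{s_1+s}(D)\cup\Phi^s(K).$$
Both sets on the right are compact and the first one is contained in $L$. Hence $\overline L\setminus L\subset\Phi^s(K)$ for all $s\geq 0$, that is, $\overline L\setminus L\subset A$.
\hfill $\square$

\section{Coexistence with locally dense leaves} \label{section_coexistence}

We work in the chart $\C^n=\{w_{n-2}=1\}$ of $\P^n$ and we consider $J$ as a vector field on this chart. The first lemma shows that $\Uc$ contains arbitrarily small perturbations of every polynomial vector field of lower degree.

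\begin{lemma} \label{lemma_scaling}
Let $Y$ be a polynomial vector field on $\C^n$ of degree at most $d-1$. For every $\varepsilon\in\C^*$, the foliation defined by $Y+\varepsilon J$ belongs to $\Uc$.
\end{lemma}
\proof
This foliation is induced by $X_0+\varepsilon^{-1}\widetilde Y$, where $\widetilde Y$ is the homogenization of $Y$ in degree $d$. The last component of $\widetilde Y$ is zero and its other components are divisible by $w_{n-2}$. The substitution $w_{n-2}\mapsto\delta w_{n-2}$ preserves $X_0$. It transforms $\widetilde Y$ into a field which tends to 0 as $\delta\to 0$.
\endproof

It remains to find a quadratic vector field which has locally dense leaves in a stable way. We use affine holonomy, as in the classical density theorems \cite{IY,LR}, together with a covering argument familiar from the theory of blenders \cite{BD}.

Set $m:=n-1$ and denote now by $(\zeta,y_1,\ldots,y_m)$ the coordinates of $\C^n$. Choose $\alpha_j\in\C$ such that the numbers $a_j:=e^{2i\pi\alpha_j}$ are non-real and have distinct moduli, all at most $1/2$. Define
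$$Y:=\zeta(\zeta-1){\partial\over\partial\zeta}+\sum_{j=1}^m\Big[\Big(\alpha_j(\zeta-1)+{\zeta\over 2}\Big)y_j+1\Big]{\partial\over\partial y_j}\cdot$$
Over $\C\setminus\{0,1\}$, this is a system of decoupled affine equations. Its monodromy group $\Gamma$ acts by affine maps on a fiber $\{\zeta_0\}\times\C^m$. Let $M$ be the diagonal matrix with entries $a_j$.

\begin{lemma} \label{lemma_monodromy}
After a translation of the coordinates of the fiber, $\Gamma$ contains the maps $y\mapsto My+v$ for a dense set of vectors $v\in\C^m$.
\end{lemma}
\proof
The monodromies $\gamma_0$ and $\gamma_1$ around 0 and 1 have linear parts $M$ and $-{\rm id}$. We claim that their $j$-th components have no common fixed point. Otherwise, the $j$-th equation has a single-valued solution. The singularities being regular, this solution is rational. It has no pole at 0 or 1 because $\alpha_j$ and $1/2$ are not integers. So it is a non-zero polynomial. Comparing the terms of highest degree, we see that its degree is $\alpha_j+1/2$, which is absurd.

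So we can assume that $\gamma_0(y)=My$ and $\gamma_1(y)=-y+b$, with $b_j\not=0$ for all $j$. Their commutator is the translation by $b':=(M-{\rm id})b$, whose coordinates are all non-zero. By conjugation, $\Gamma$ contains the translations by $M^kb'$ for $k\geq 0$. The $2m$ numbers $a_j,\overline a_j$ are distinct. So $M^kb',\ldots,M^{k+2m-1}b'$ form a real basis of $\C^m$, and these vectors tend to 0 as $k\to\infty$. Therefore, the translations of $\Gamma$ are dense. It suffices to compose them with $\gamma_0$.
\endproof

\begin{proposition} \label{prop_dense}
There is a compact set $C\subset\C^n$ with the following property. If a polynomial vector field is close enough to $Y$ on $C$, its foliation has a non-empty invariant open set $V$ such that every leaf of $V$ is dense in $V$.
\end{proposition}
\proof
We use the maximum norm on the fiber $\C^m$ and denote by $\Delta_r$ the open ball of radius $r$. By Lemma \ref{lemma_monodromy}, there are finitely many maps $h_k(y)=My+v_k$ in $\Gamma$, with $\|v_k\|\leq 2$, such that the sets $h_k(\Delta_{1/2})$ cover $\overline\Delta_1$. Each $h_k$ is the holonomy of $Y$ along a loop in $\C\setminus\{0,1\}$. The lifts of these loops which start in $\overline\Delta_6$ fill a compact set on which $\zeta(\zeta-1)$ does not vanish. Let $C$ be a compact neighbourhood of this set.

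For a vector field close to $Y$ on $C$, the holonomy maps $\widetilde h_k$ along the same loops are defined on $\Delta_6$ and are uniformly close to $h_k$. By the Cauchy inequalities and Rouch\'e's theorem,
\begin{itemize}
\item each $\widetilde h_k$ sends $\Delta_5$ into itself and is $2/3$-Lipschitz there;
\item the sets $\widetilde h_k(\Delta_1)$ cover $\Delta_1$.
\end{itemize}
Let $y,y'\in\Delta_1$. By the second property, for every $l$ we can write $y=\widetilde h_{k_1}\circ\cdots\circ\widetilde h_{k_l}(y_l)$ with $y_l\in\Delta_1$. By the first one,
$$\big\|\widetilde h_{k_1}\circ\cdots\circ\widetilde h_{k_l}(y')-y\big\|\leq 2(2/3)^l.$$
So the leaf through $(\zeta_0,y')$ is dense in the transversal $\{\zeta_0\}\times\Delta_1$. We take for $V$ the union of the leaves which meet this transversal.
\endproof

\medskip
\noindent
{\bf Proof of Theorem \ref{th_coexistence}.}
The field $Y$ has degree $2\leq d-1$. Fix $\varepsilon\not=0$ so small that Proposition \ref{prop_dense} applies to all vector fields close to $Y+\varepsilon J$ on $C$. By Lemma \ref{lemma_scaling}, the foliation of $Y+\varepsilon J$ belongs to the open set $\Uc$. The nearby foliations in $\Fol_d(\P^n)$ also belong to $\Uc$. In our chart, they are given by polynomial vector fields of degree at most $d+1$ which are close to $Y+\varepsilon J$ on $C$. So each of them has both a wandering domain $U$ and an invariant open set $V$ as in Proposition \ref{prop_dense}. These two sets are disjoint, because the leaves of $U$ are closed and nowhere dense in $U$.
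\hfill $\square$

\end{document}
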